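\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cl}{Claim}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\zb}{{\bar z}}

\begin{document}

\title[Harmonic eigenmaps below $8\pi$]{Bounded conformal factors and third order estimates for harmonic eigenmaps below $8\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrides proved $W^{1,\infty}\cap W^{2,2}$ estimates for harmonic maps from the disc into an ellipsoid, uniform in its dimension and in its axes, when the unit normal along the map has small energy. With the same uniformity, we prove a $W^{3,2}$ estimate on the map and an $L^\infty\cap W^{1,2}$ estimate on the associated conformal factor, whenever the energy of the normal is below $8\pi$. The threshold and the number of derivatives of the map are both optimal. We also extend the gradient estimate to all target manifolds, under a weaker assumption of Willmore type, and we find the best constant in this extension at every energy level.
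\end{abstract}

\maketitle

Let $m\geq 2$, let $\Lambda$ be a diagonal matrix with positive entries $\lambda_1,\dots,\lambda_m$, and set $|X|_\Lambda^2=\sum_i\lambda_iX_i^2$. A \textit{Laplace harmonic eigenmap} on the unit disc $\D$ is a harmonic map $\Phi$ from $\D$ into the ellipsoid $\mathcal E_\Lambda=\{X\in\R^m ; |X|_\Lambda=1\}$. With the convention $\Delta=\partial_x^2+\partial_y^2$, its equation reads
\begin{equation}\label{eq:eigenmap}
-\Delta\Phi=\beta\,\Lambda\Phi,\qquad \beta=\frac{|\nabla\Phi|_\Lambda^2}{|\Lambda\Phi|^2}.
\end{equation}
Weak solutions of finite energy are smooth \cite{helein}, and we only consider smooth maps. In isothermal coordinates, the critical metrics of monotone combinations of Laplace eigenvalues in a conformal class have the form $\beta|dz|^2$ (see \cite{pt}). To study their compactness when more and more eigenvalues are involved, one needs bounds on $\Phi$ and $\beta$ that survive as $m\to\infty$ and $\max_i\lambda_i/\min_i\lambda_i\to\infty$. Estimates independent of $m$ were obtained in \cite{KS} for spheres and in \cite{petrides} for ellipsoids of bounded elongation. For general ellipsoids, Petrides proved the following result in terms of the unit normal $\nu=\Lambda\Phi/|\Lambda\Phi|$.

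\begin{theo}[{\cite[Theorem 0.3]{petrides}}]\label{theo:petrides}
There are universal constants $\eps_0>0$ and $C$ such that every Laplace harmonic eigenmap with $\int_\D|\nabla\nu|^2\leq\eps_0$ satisfies
$$|\nabla\Phi(z)|^2\leq C\frac{\int_\D|\nabla\Phi|^2}{(1-|z|)^2}\quad\text{and}\quad\int_\D(1-|z|)^2|\Delta\Phi|^2\leq C\int_\D|\nabla\nu|^2\int_\D|\nabla\Phi|^2.$$
\end{theo}

This controls two derivatives of $\Phi$, and it controls $\beta$ in $L^2_{loc}$. Our main theorem gains one derivative, bounds $\beta$ pointwise, and replaces $\eps_0$ by the optimal threshold.

\begin{theo}\label{theo:main}
Let $\Phi:\D\to\mathcal E_\Lambda$ be a Laplace harmonic eigenmap such that
$$\int_\D|\nabla\nu|^2\leq E<8\pi.$$
Then
\begin{equation}\label{eq:main1}
\forall z\in\D,\quad|\nabla\Phi(z)|^2\leq\left(\frac{8\pi+E}{8\pi-E}\right)^4\frac{\int_\D|\nabla\Phi|^2}{\pi(1-|z|^2)^2}.
\end{equation}
Moreover, for $0<\rho<1$ there is a constant $C$, depending only on $E$ and $\rho$, such that
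\begin{align}
\|\Delta\Phi\|_{L^\infty(\D_\rho)}+\|\nabla\Delta\Phi\|_{L^2(\D_\rho)}&\leq C\|\nabla\nu\|_{L^2(\D)}\|\nabla\Phi\|_{L^2(\D)},\label{eq:main2}\\
\|\beta\|_{L^\infty(\D_\rho)}+\|\nabla\beta\|_{L^2(\D_\rho)}&\leq C\min\left(\int_\D\beta\,,\ \frac1{\min_i\lambda_i}\right).\label{eq:main3}
\end{align}
\end{theo}

Since $\nu\cdot\nabla\Phi=0$, we have $\Delta\Phi=-(\nabla\nu\cdot\nabla\Phi)\nu$, and so
\begin{equation}\label{eq:CS}
|\Delta\Phi|\leq|\nabla\nu||\nabla\Phi|.
\end{equation}
Thus \eqref{eq:main1} alone gives both conclusions of Theorem \ref{theo:petrides} for every $\eps_0<8\pi$. From \eqref{eq:main2} and the $L^2$ theory for each coordinate, we get
$$\|\nabla\Phi\|_{W^{2,2}(\D_\rho)}\leq C(E,\rho)\|\nabla\Phi\|_{L^2(\D)}.$$
By \eqref{eq:main3}, the functions $(\min_i\lambda_i)\beta$ form, for fixed $E$, a relatively compact subset of $L^p_{loc}(\D)$ for every $p<\infty$. This needs no assumption on $m$, on $\Lambda$ or on the Dirichlet energy of $\Phi$. In Section \ref{sec:optimal} we check that none of the three estimates holds with a finite constant for $E=8\pi$, and that there is no uniform bound in $W^{s,p}_{loc}$ with $s>3$, however small $E>0$ is.

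Our second result explains the constant in \eqref{eq:main1}. Let $\|d\Phi\|$ be the operator norm of the differential, so that $\|d\Phi\|^2\leq|\nabla\Phi|^2\leq2\|d\Phi\|^2$, and set
$$W(\Phi)=\int_{\{d\Phi\neq0\}}\frac{|\Delta\Phi|^2}{2\|d\Phi\|^2}.$$
For an eigenmap, $W(\Phi)\leq\int_\D|\nabla\nu|^2$ by \eqref{eq:CS}. For a conformal immersion, $W(\Phi)$ is twice the Willmore energy.

\begin{theo}\label{theo:general}
Let $\Phi:\D\to\R^m$ be a smooth map such that $\Delta\Phi$ is orthogonal to $\partial_x\Phi$ and $\partial_y\Phi$, for instance a harmonic map into a submanifold of any codimension. If $W(\Phi)\leq E<8\pi$, then
\begin{equation}\label{eq:general}
\forall z\in\D,\quad\|d\Phi(z)\|^2\leq\left(\frac{8\pi+E}{8\pi-E}\right)^4\frac{\int_\D\|d\Phi\|^2}{\pi(1-|z|^2)^2}.
\end{equation}
For every $E\in[0,8\pi)$ the constant is the best possible, already among conformal harmonic maps into surfaces of revolution in $\R^3$.
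\end{theo}

We do not determine the best constant in \eqref{eq:main1} within the smaller class of eigenmaps. The round sphere shows that the factor in front has to be at least $\frac{8\pi}{8\pi-E}$.

Let us compare with earlier work. The proof of Theorem \ref{theo:petrides} combines Rivi\`ere's gauge theory \cite{riviere} with H\'elein's idea of a bounded holomorphic frame \cite{helein}, which was developed further by Sharp \cite{sharp}. We also use holomorphic frames, but we bound them without any perturbation argument. When $m=3$, the value $8\pi$ is the one in H\'elein's conjecture on Coulomb frames. In that case \eqref{eq:main1}, with a non explicit constant, can be deduced from the work of Plotnikov and Toland \cite{PlT}, which follows that of M\"uller--\v Sver\'ak \cite{MS} and Sch\"atzle \cite{schatzle}. These results assume a bound on the energy of the full Gauss map. Under a bound on the Willmore energy alone, Bi and Zhou \cite{BZ} obtained bi-Lipschitz estimates for surfaces with small energy and area ratio close to one.

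There are three sections. Section \ref{sec:horizontal} gives two pointwise estimates for vector valued maps $\psi$ such that $\partial_\zb\psi$ is orthogonal to $\psi$. They come from an isoperimetric inequality on concentric circles, in the spirit of Topping's proof of the optimal Wente inequality \cite{topping}. In Section \ref{sec:gradient} we apply the first estimate to spinors and obtain \eqref{eq:main1} and Theorem \ref{theo:general}. In Section \ref{sec:higher} we apply the second one to
$$\psi=2|\Lambda\Phi|\,\Lambda^{\frac12}\partial_z\Phi$$
and obtain \eqref{eq:main2} and \eqref{eq:main3}. This map appears in \cite[Section 2.3]{petrides}, where it is pointed out that the method of that paper does not bound it in $L^\infty$. For a geodesic of the ellipsoid, $|\psi|^2$ is Joachimsthal's first integral.

\medskip

\noindent\textbf{Notation.} On $\C^N$, $X\cdot X'$ is the bilinear product and $\langle X,X'\rangle=X\cdot\overline{X'}$. For a matrix, $|\cdot|$ is the Hilbert--Schmidt norm and $\|\cdot\|$ the operator norm. If $B$ is a disc, $cB$ is the concentric disc with $c$ times its radius, and $\|h\|_{p,B}=(\fint_B|h|^p)^{1/p}$. We write
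$$\kappa=\frac{8\pi+E}{8\pi-E}.$$

\section{Pointwise estimates on horizontal maps}\label{sec:horizontal}

We call a smooth map $\psi:\overline\D\to\C^N$ \textit{horizontal} if $\langle\psi_\zb,\psi\rangle=0$, and we define its energy by
$$\mathcal W(\psi)=\frac1\pi\int_{\{\psi\neq0\}}\frac{|\psi_\zb|^2}{|\psi|^2}.$$
Both notions are invariant under holomorphic changes of variable.

\subsection{A differential inequality}

Let $\psi$ be horizontal and nowhere zero, and let $v=\ln|\psi|$. For $t\leq0$ we set
$$\bar v(t)=\fint_0^{2\pi}v(e^{t+i\theta})\,d\theta,\qquad a(t)=-\bar v'(t),\qquad w(t)=\frac1\pi\int_{\D_{e^t}}\frac{|\psi_\zb|^2}{|\psi|^2}.$$
Then $|a|+|a'|=O(e^t)$ as $t\to-\infty$, and
\begin{equation}\label{eq:center}
v(0)=\bar v(t)+\int_{-\infty}^ta.
\end{equation}

\begin{cl}\label{cl:ode}
For all $t\leq0$ and $\tau\in[0,1]$,
\begin{equation}\label{eq:ode}
w'\geq\tau a'+2\tau(1-\tau)\,a(1-a).
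\end{equation}
In particular $a'\leq w'$ and $a\leq\mathcal W(\psi)$.
\end{cl}

\begin{proof}
We write $\psi=e^v\xi$ with $|\xi|=1$ and use the variables $(t,\theta)$, in which $2\zb\partial_\zb=\partial_t+i\partial_\theta$. Let $T$ and $S$ be the projections of $\xi_t$ and $i\xi_\theta$ on the Hermitian orthogonal complement of $\xi$. The function $\mu=\langle i\xi_\theta,\xi\rangle$ is real and $\langle\xi_t,\xi\rangle$ is imaginary. Horizontality therefore gives
$$v_t=-\mu\quad\text{and}\quad(\partial_t+i\partial_\theta)\psi=e^v(T+S).$$
Taking means in $\theta$, and integrating by parts for the second identity, we get
$$a=\fint\mu,\qquad a'=2\fint\operatorname{Re}\langle i\xi_\theta,\xi_t\rangle=2\fint\operatorname{Re}\langle S,T\rangle,\qquad w'=\frac12\fint|T+S|^2.$$
Hence
$$w'-\tau a'-2\tau(1-\tau)\fint|S|^2=\frac12\fint|T+(1-2\tau)S|^2\geq0.$$
It remains to see that $\fint|S|^2\geq a(1-a)$. This is a form of the isoholonomic inequality (see \cite{montgomery,HS}), and here is a proof. Fix $t$. Multiplying $\xi$ by $e^{i\chi(\theta)}$, where $\chi$ is periodic and $\chi'=\mu-a$, does not change $|S|$ and makes $\mu$ equal to the constant $a$. If then $\xi=\sum_{j\in\mathbb Z}c_je^{-ij\theta}$, we have $a=\sum j|c_j|^2$ and
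$$\fint|S|^2=\sum j^2|c_j|^2-a^2\geq a-a^2.\qedhere$$
\end{proof}

\subsection{Case of energy less than one}

\begin{prop}\label{prop:small}
If $\psi:\overline\D\to\C^N$ is horizontal and nowhere zero, and $\mathcal W(\psi)<1$, then
$$\sup_\D|\psi|\leq\frac{1+\mathcal W(\psi)}{1-\mathcal W(\psi)}\ \sup_{\partial\D}|\psi|.$$
\end{prop}

\begin{proof}
By composition with the automorphisms of $\D$, it is enough to estimate $|\psi(0)|$. Let $I=\int_{-\infty}^0a^+$. In view of \eqref{eq:center}, we have to show that $\tanh(I/2)\leq\mathcal W(\psi)$.

We may assume that $I>0$. Then $a$ attains its maximum at some $t_*\leq0$, and $a(t_*)=b^2$ with $0<b<1$ by Claim \ref{cl:ode}. For $0\leq s\leq b^2$ let $\sigma(s)=\sqrt{\frac{b^2-s}{1-s}}$. In \eqref{eq:ode} we take $\tau=0$ where $a\leq0$. Where $a>0$, we take
$$\tau=\frac{1+\sigma(a)}2\ \text{ if }t<t_*,\qquad\tau=\frac{1-\sigma(a)}2\ \text{ if }t>t_*.$$
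In these two cases $2\tau(1-\tau)(1-a)=\frac{1-b^2}2$. Integration in $t$ gives
$$\mathcal W(\psi)\geq\frac{1-b^2}2I+\int_0^{b^2}\frac{1+\sigma}2\,ds-\int_0^{b^2}\frac{1-\sigma}2\,ds=\frac{1-b^2}2I+\int_0^{b^2}\sigma\,ds.$$
The inverse of $s\mapsto\sigma(s)$ is $s=1-\frac{1-b^2}{1-\sigma^2}$, so the last integral equals $\int_0^bs\,d\sigma=b-(1-b^2)\operatorname{artanh}b$. Therefore
$$\mathcal W(\psi)\geq b+(1-b^2)\left(\frac I2-\operatorname{artanh}b\right)\geq\tanh\frac I2,$$
because on $[0,\infty)$ the concave function $\tanh$ lies below its tangent at $\operatorname{artanh}b$.
\end{proof}

\subsection{Case of arbitrary energy}

For larger energies, \eqref{eq:ode} allows $a$ to stay close to $1$ for a long time, which means that $|\psi|$ behaves like $|z|^{-1}$. A reverse H\"older inequality with an exponent larger than $2$ prevents this.

\begin{prop}\label{prop:large}
Let $K\geq1$ and let $\psi:\overline\D\to\C^N$ be horizontal. Assume that $\mathcal W(\psi)\leq K$ and that
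\begin{equation}\label{eq:RH}
\|\psi\|_{3,\frac12B}\leq K\|\psi\|_{\frac52,B}\quad\text{for every disc }B\subset\D.
\end{equation}
Then $\sup_{\D_{1/2}}|\psi|\leq C\|\psi\|_{1,\D}$, where $C$ depends only on $K$.
\end{prop}

\begin{proof}
The assumptions are preserved by restriction to a smaller disc and rescaling, so we only estimate $|\psi(0)|$. We normalize $\|\psi\|_{1,\D}=1$ and replace $\psi$ by $(\psi,1)\in\C^{N+1}$. The new map is horizontal and satisfies \eqref{eq:RH} with $K+1$. Its energy is at most $K$, since the derivatives of a map vanish almost everywhere on its zero set. Now $v=\ln|\psi|$ is smooth, $v\geq0$ and $\fint_\D v\leq2$. We must prove that $v(0)\leq C$.

\medskip

\noindent\textbf{Step 1:} For $0<\eps\leq1$ and every disc $B_0\subset\D$, we have $\|\psi\|_{3,\frac14B_0}\leq C(K,\eps)\|\psi\|_{\eps,B_0}$.

\medskip

This self-improvement is classical \cite{IN}. Rescale so that $B_0$ has radius $1$, and let $M<\infty$ be the supremum of $r^{2/\eps}\|\psi\|_{3,B}$ over the discs $B$ with $4B\subset B_0$, where $r$ is the radius of $B$. For such a disc and $\eta>0$, \eqref{eq:RH} and interpolation give
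$$\|\psi\|_{3,B}\leq\eta\|\psi\|_{3,2B}+C(K,\eps,\eta)\|\psi\|_{\eps,2B}.$$
We can cover $2B$ by a universal number of discs $B'$ of radius $r/2$ centered in $2B$, and these satisfy $4B'\subset B_0$. Thus $M\leq C(\eps)\eta M+C(K,\eps,\eta)\|\psi\|_{\eps,B_0}$, and we choose $\eta$ small.

\medskip

\noindent\textbf{Step 2:} Let $t_0=-\ln2$. Then $\bar v(t_0)\leq C$ and
\begin{equation}\label{eq:slope}
\int_s^ta\leq\frac23(t-s)+C\quad\text{for all }s<t\leq t_0.
\end{equation}

Horizontality gives $\partial_z|\psi|^2=\langle\psi_z,\psi\rangle$ and, after differentiation, $\langle\psi_{z\zb},\psi\rangle=-|\psi_\zb|^2$. Hence
$$\frac12\Delta v=\frac{|\psi_z|^2-|\psi_\zb|^2}{|\psi|^2}-\frac{|\langle\psi_z,\psi\rangle|^2}{|\psi|^4}\geq-\frac{|\psi_\zb|^2}{|\psi|^2}.$$
So $v$ and the negative part of $\Delta v$ are bounded in $L^1(\D)$. Testing with a cut-off function, we find $\int_{\D_{3/4}}|\Delta v|\leq C$. Consequently
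$$v(z)=\frac1{2\pi}\int_{\D_{3/4}}\ln|z-\zeta|\,\Delta v(\zeta)\,d\zeta+h(z),$$
where $d\zeta$ is the area measure, $h$ is harmonic in $\D_{3/4}$, and $|h|\leq C$ on $\overline\D_{1/2}$. Let $r=e^t\leq\frac12$. The mean of $\ln|\cdot-\zeta|$ on $\partial\D_r$ is $\ln\max(r,|\zeta|)$, so that for $z\in\D_r$
$$|v(z)-\bar v(t)|\leq C+\frac1{2\pi}\int_{\D_{3/4}}\ln^+\left(\frac{2r}{|z-\zeta|}\right)|\Delta v(\zeta)|\,d\zeta.$$
Choose $\eps=\eps(K)\in(0,1]$ with $\eps\int_{\D_{3/4}}|\Delta v|\leq2\pi$. Jensen's inequality, used as in \cite{BM}, gives $\fint_{\D_r}e^{\eps|v-\bar v(t)|}\leq C$. It follows that
$$\ln\|\psi\|_{\eps,\D_r}-C\leq\bar v(t)\leq\fint_{\D_r}v+C\leq\ln\|\psi\|_{3,\D_r}+C.$$
In particular $\bar v(t_0)\leq C$. If $e^s\leq r/4$, these inequalities and Step 1 yield
$$e^{\bar v(s)}\leq C\|\psi\|_{3,\D_{e^s}}\leq Ce^{\frac23(t-s)}\|\psi\|_{3,\D_{r/4}}\leq Ce^{\frac23(t-s)}e^{\bar v(t)},$$
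which is \eqref{eq:slope}. If $e^s>r/4$, then \eqref{eq:slope} follows from $a\leq K$.

\medskip

\noindent\textbf{Step 3:} We bound $\int_{-\infty}^{t_0}a$ from above.

\medskip

Let $J$ be a connected component of $\{t<t_0 ; a(t)>\frac34\}$. It is a bounded interval and $a=\frac34$ at its left endpoint. By \eqref{eq:slope}, $\frac34|J|\leq\int_Ja\leq\frac23|J|+C$, so that $\int_Ja\leq C$. If $a$ reaches $\frac78$ in $J$, then $\int_Jw'\geq\frac18$ because $a'\leq w'$. This happens for at most $8K$ components. Hence the integral of $a$ over $\{t<t_0 ; a(t)\geq\frac78\}$ is bounded.

On $U=\{t<t_0 ; 0<a(t)<\frac78\}$, \eqref{eq:ode} with $\tau=\frac12$ gives $w'\geq\frac12a'+\frac1{16}a$. Since $\int_Ua'=\min(a(t_0)^+,\frac78)\geq0$, we get $\int_Ua\leq16K$. We conclude with \eqref{eq:center}.
\end{proof}

\section{Gradient estimates up to the energy \texorpdfstring{$8\pi$}{8pi}}\label{sec:gradient}

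The map $\Phi_z$ is horizontal, but Proposition \ref{prop:small} applied to it only reaches the threshold $4\pi$. We gain a factor $2$ by expressing $\Phi_z$ as a quadratic quantity in spinors. For the use of ambient spinors along submanifolds of any codimension, see B\"ar \cite{bar}.

\subsection{Holomorphic frames and Clifford multiplication}

The next claim is classical (compare \cite{donaldson}).

\begin{cl}\label{cl:frame}
Let $V$ be a smooth complex subbundle of rank $k$ of the trivial bundle $\C^N$ over a neighborhood of $\overline\D$. There is a smooth $N\times k$ matrix $F$ on $\overline\D$ whose columns form a basis of $V$, such that the columns of $F_\zb$ are orthogonal to $V$ and $F^*F=I_k$ on $\partial\D$.
\end{cl}

\begin{proof}
The operator $\partial_\zb$ followed by the orthogonal projection on $V$ defines a holomorphic structure on $V$ \cite{KM}. Holomorphic vector bundles over an open disc are trivial \cite[Theorem 30.4]{forster}, so there is a holomorphic frame $F_0$ near $\overline\D$. Every smooth loop in $GL_k(\C)$ is a product $UP$, where $U$ is a unitary loop and $P$ extends to a smooth map $\overline\D\to GL_k(\C)$ which is holomorphic in $\D$ \cite[Theorem 8.1.1]{PS}. For the loop $(F_0^*F_0)^{1/2}$, this gives $F_0^*F_0=P^*P$ on $\partial\D$. We take $F=F_0P^{-1}$.
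\end{proof}

Fix Hermitian $N\times N$ matrices $\gamma_1,\dots,\gamma_m$ with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}I_N$, and set $\Gamma(X)=\sum_jX_j\gamma_j$ for $X\in\C^m$. Then $\Gamma(X)^*=\Gamma(\bar X)$ and
$$\Gamma(X)\Gamma(X')+\Gamma(X')\Gamma(X)=2(X\cdot X')I_N.$$
Taking $X'=\bar X$, we see that
\begin{equation}\label{eq:clifford}
|\Gamma(X)|^2=N|X|^2,\qquad\|\Gamma(X)\|^2\leq2|X|^2,\qquad\|\Gamma(X)\|=|X|\ \text{ if $X$ is real}.
\end{equation}
The transposed matrices $\gamma_j^T$ have the same properties.

\subsection{Case of a hypersurface}

Given a unit vector $\nu\in\R^m$ and $X\in\C^m$, we write $\Pi X=X-(\nu\cdot X)\nu$.

\begin{prop}\label{prop:R}
Let $\nu$ be a smooth map from a neighborhood of $\overline\D$ to $\mathbb S^{m-1}$ with $\int_\D|\nabla\nu|^2\leq E<8\pi$. There is a smooth family of linear maps $\mathcal R(z):\C^m\to\mathcal M_N(\C)$, $z\in\overline\D$, which are isometric for $z\in\partial\D$, such that
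$$\kappa^{-2}|X|\leq|\mathcal R(z)X|\leq\kappa^2|X|\quad\text{for all }z\in\overline\D,\ X\in\C^m,$$
and such that $(\mathcal R\alpha)_\zb=\mathcal R\,\Pi(\alpha_\zb)$ for every smooth map $\alpha:\overline\D\to\C^m$ with $\nu\cdot\alpha=0$.
\end{prop}

\begin{proof}
The eigenspaces $V_\pm=\ker(\Gamma(\nu)\mp I_N)$ form an orthogonal decomposition of $\C^N$. Let $F_\pm$ be the frames given by Claim \ref{cl:frame}. The square matrix $F=(F_+,F_-)$ is invertible, and it is unitary on $\partial\D$. With the block matrix $J=\operatorname{diag}(I,-I)$, we have $\Gamma(\nu)F=FJ$ and $\Gamma(\nu)F_\zb=-F_\zb J$. Differentiating the first relation, we obtain
\begin{equation}\label{eq:F}
\Gamma(\nu)F=FJ,\qquad F_\zb=\omega F,\qquad\text{where }\omega=\tfrac12\Gamma(\nu_\zb)\Gamma(\nu).
\end{equation}
The matrix $\omega$ exchanges $V_+$ and $V_-$, and $\|\omega\|^2\leq\frac12|\nu_\zb|^2=\frac18|\nabla\nu|^2$ by \eqref{eq:clifford}. So for every constant unit vector $c$, the map $F_\pm c$ is horizontal, nowhere zero, of norm $1$ on $\partial\D$, and of energy at most $\frac E{8\pi}$. Proposition \ref{prop:small} gives $\|F_\pm\|\leq\kappa$. Since $V_+\perp V_-$, we get $\|F\|\leq\kappa$.

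As $\Gamma(\nu)$ and $\Gamma(\nu_\zb)$ anticommute, $(F^{-1})^T$ satisfies \eqref{eq:F} with the $\gamma_j$ replaced by the $\gamma_j^T$. It is also unitary on $\partial\D$, and the same argument gives $\|F^{-1}\|\leq\kappa$.

We set $\mathcal RX=N^{-1/2}F^{-1}\Gamma(X)F$. The assertions on norms follow from \eqref{eq:clifford}. If $\nu\cdot\alpha=0$, then
$$\Gamma(\alpha)\omega-\omega\Gamma(\alpha)=(\alpha\cdot\nu_\zb)\Gamma(\nu)=-(\nu\cdot\alpha_\zb)\Gamma(\nu),$$
so that $(F^{-1}\Gamma(\alpha)F)_\zb=F^{-1}\Gamma(\Pi(\alpha_\zb))F$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main1}]
We apply Proposition \ref{prop:R} on $\D_r$, $r<1$. Since $\nu\cdot\Phi_z=0$ and $\Pi(\Phi_{z\zb})=0$, the map $\mathcal R\Phi_z$ is holomorphic. Thus
$$|\Phi_z(0)|^2\leq\kappa^4|\mathcal R\Phi_z(0)|^2\leq\kappa^4\fint_{\partial\D_r}|\mathcal R\Phi_z|^2=\kappa^4\fint_{\partial\D_r}|\Phi_z|^2.$$
Integration against $2r\,dr$ gives \eqref{eq:main1} at the origin. At a point $z$, we compose $\Phi$ with an automorphism of $\D$ sending $0$ to $z$. Its derivative at $0$ has modulus $1-|z|^2$.
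\end{proof}

\subsection{Proof of Theorem \ref{theo:general}}

As in the previous proof, by conformal invariance, \eqref{eq:general} will follow if we prove
\begin{equation}\label{eq:circle}
\|d\Phi(0)\|^2\leq\kappa^4\fint_{\partial\D}\|d\Phi\|^2
\end{equation}
when $\Phi$ is smooth and satisfies the orthogonality assumption in a neighborhood of $\overline\D$.

\medskip

\noindent\textbf{Step 1:} We cancel the Hopf differential by adding two coordinates, a classical device (see \cite{schoen}).

\medskip

The function $\varphi=\Phi_z\cdot\Phi_z$ is holomorphic, and $\frac12\|d\Phi\|^2=|\Phi_z|^2+|\varphi|$. Let $\eps>0$. Since $\ln(|\varphi|^2+\eps^2)$ is real analytic on $\partial\D$, there is a holomorphic function $g$ without zeros near $\overline\D$ such that $|g|^4=|\varphi|^2+\eps^2$ on $\partial\D$. We set $h=\varphi/g$ and
$$\alpha=\left(\Phi_z,\frac{g-h}2,\frac{i(g+h)}2\right)\in\C^{m+2}\setminus\{0\}.$$
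Then $\alpha\cdot\alpha=0$ and $|\alpha|^2=|\Phi_z|^2+\frac12(|g|^2+|h|^2)$. As $|h|\leq|g|$ on $\partial\D$, we get
\begin{equation}\label{eq:alpha}
\|d\Phi\|^2\leq2|\alpha|^2\ \text{ in }\D,\qquad2|\alpha|^2\leq\|d\Phi\|^2+2\eps\ \text{ on }\partial\D.
\end{equation}
The vector $n=\alpha_\zb=(\frac14\Delta\Phi,0,0)$ is real, and $n\cdot\alpha=n\cdot\bar\alpha=0$.

\medskip

\noindent\textbf{Step 2:} We prove \eqref{eq:circle}.

\medskip

We use Clifford matrices for $\C^{m+2}$ and set $M=\Gamma(\alpha)$. Then $M^2=0$, $MM^*+M^*M=2|\alpha|^2I_N$, and $\Gamma(n)$ anticommutes with $M$ and $M^*$. Hence $V=\ker M=\operatorname{im}M$ is a subbundle of rank $N/2$, and $V^\perp=\ker M^*$. Its frame $F$ from Claim \ref{cl:frame} satisfies $MF=0$ and $M^*F_\zb=0$. Therefore $2|\alpha|^2F_\zb=M^*MF_\zb=-M^*\Gamma(n)F$, that is
$$F_\zb=\omega F,\qquad\omega=-\frac{M^*\Gamma(n)}{2|\alpha|^2},\qquad\|\omega\|^2\leq\frac{|n|^2}{2|\alpha|^2}.$$
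By \eqref{eq:alpha}, and since $n=0$ almost everywhere on $\{d\Phi=0\}$, we have $\int_\D\|\omega\|^2\leq\frac18W(\Phi)$. Proposition \ref{prop:small}, applied to the maps $Fc$ with $c$ constant, gives $\|F\|\leq\kappa$.

The same construction with the matrices $\gamma_j^T$ gives a frame $\tilde F$ of $\operatorname{im}M^T$ with $\|\tilde F\|\leq\kappa$ and $\tilde F^T_\zb=-\tilde F^T\omega$. There is a unique square matrix $Z$, smooth on $\overline\D$, such that $M=FZ\tilde F^T$. Since
$$\omega M-M\omega=\frac{\Gamma(n)(M^*M+MM^*)}{2|\alpha|^2}=\Gamma(n)=M_\zb,$$
we have $FZ_\zb\tilde F^T=0$, and $Z$ is holomorphic. On $\partial\D$, $|Z|=|M|$. We obtain
$$|M(0)|^2\leq\kappa^4|Z(0)|^2\leq\kappa^4\fint_{\partial\D}|M|^2.$$
Now $|M|^2=N|\alpha|^2$, and \eqref{eq:circle} follows from \eqref{eq:alpha} as $\eps\to0$.

\medskip

\noindent\textbf{Step 3:} The constant is optimal.

\medskip

For $E=0$ we take a linear isometric embedding. Assume $E>0$. Let $\phi:\R\to[0,\pi)$ be smooth and positive exactly on a bounded interval. We set $\ell(t)=\int_{-\infty}^t(1-\cos\phi)$, $L=\ell(+\infty)$ and
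$$X(e^{t+i\theta})=\left(e^{t-\ell(t)}e^{i\theta},\ \int_{-\infty}^te^{s-\ell(s)}\sin\phi(s)\,ds\right)\in\C\times\R.$$
This map is conformal, with $\|dX\|=e^{-\ell}$. It is equal to $(z,0)$ near $0$ and to $(e^{-L}z,\mathrm{const})$ near infinity, and its last coordinate increases strictly in between. So $X$ is a proper embedding of $\C$. Moreover
$$X_{tt}+X_{\theta\theta}=e^{t-\ell}(\phi'+\sin\phi)\left(-e^{i\theta}\sin\phi,\ \cos\phi\right)$$
is normal to the image. The maps $\Phi_R(z)=X(Rz)$, $z\in\D$, are thus harmonic maps into the surface of revolution $X(\C)$. For $R$ large,
$$W(\Phi_R)=\pi\int_\R(\phi'+\sin\phi)^2=\pi\int_\R(\phi'^2+\sin^2\phi),\qquad\text{and}\qquad\lim_{R\to\infty}\frac{\pi\|d\Phi_R(0)\|^2}{\int_\D\|d\Phi_R\|^2}=e^{2L}.$$

Let $0<b<\frac E{8\pi}$, $k=\sqrt{1-b^2}$ and $\sigma_0=\operatorname{artanh}b$. We define $\sigma(t)$ by $\tanh\sigma=b\tanh(bt)$. It increases from $-\sigma_0$ to $\sigma_0$ and solves $\sigma'=1-k^2\cosh^2\sigma$. We define $\phi_0:\R\to(0,\pi)$ by $\cos(\phi_0/2)=k\cosh\sigma$. Then
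$$1-\cos\phi_0=2\sigma',\qquad\phi_0'^2=4k^2\sigma'\sinh^2\sigma,\qquad\sin^2\phi_0=4k^2\sigma'\cosh^2\sigma,$$
so that
$$\int_\R(1-\cos\phi_0)=4\sigma_0,\qquad\pi\int_\R(\phi_0'^2+\sin^2\phi_0)=4\pi k^2\sinh(2\sigma_0)=8\pi b<E.$$
The functions $\phi_0$ and $\phi_0'$ decay exponentially. Taking for $\phi$ the product of $\phi_0$ by a wide cut-off function, we get $W(\Phi_R)\leq E$, with $e^{2L}$ as close as we wish to $e^{8\sigma_0}=(\frac{1+b}{1-b})^4$. We finally let $b\to\frac E{8\pi}$. \qed

\section{Estimates on the conformal factor and on third derivatives}\label{sec:higher}

We turn to \eqref{eq:main2} and \eqref{eq:main3}, for which it matters that the target is an ellipsoid. By rescaling and covering, we may assume that $\Phi$ is defined on $\D_2$ with $\int_{\D_2}|\nabla\nu|^2\leq E$, and prove these estimates only for $\rho=\frac14$. We keep this assumption until the end of Section \ref{sec:proof}.

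The constants $C$ depend only on $E$, and the constants $C_p$ only on $E$ and $p$. The linear estimates that we use for vector valued maps do not depend on the number of coordinates. Indeed, either they are $L^2$ estimates, which can be summed over the coordinates, or they come from the pointwise bounds by the kernel $|z-\zeta|^{-1}$ in the representation formulas of Cauchy, Green and Sobolev.

We set
$$Y=\Lambda\Phi=f\nu,\qquad f=|Y|,\qquad\Psi=\Lambda^{\frac12}\Phi,\qquad\psi=2f\Psi_z,$$
$$q=\beta|\nu|_\Lambda^2,\qquad G=\frac{|\nabla Y|}f=\left(|\nabla\ln f|^2+|\nabla\nu|^2\right)^{\frac12}.$$
By \eqref{eq:eigenmap},
\begin{equation}\label{eq:powers}
|\nabla\Psi|^2=|\psi|^2f^{-2},\qquad|\Delta\Phi|=|\psi|^2f^{-3},\qquad\beta=|\psi|^2f^{-4}.
\end{equation}
For a disc $B\subset\D$, let $f_B=\exp\fint_B\ln f$. The change $(\Phi,\Lambda)\mapsto(c\Phi,c^{-2}\Lambda)$, $c>0$, preserves $\nu$, $\Psi$, $q$ and $G$, divides $f$ and $\psi$ by $c$, and multiplies $\beta$ by $c^2$. All our statements are invariant under this change, so we can normalize $f_B=1$ on a given disc.

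\subsection{A horizontal map attached to an eigenmap}

\begin{cl}\label{cl:basic}
The map $\psi$ is horizontal and $|\psi_\zb|^2\leq\frac q4|\psi|^2$. Moreover
\begin{equation}\label{eq:qG}
\int_\D(q+G^2)\leq C,
\end{equation}
and for every disc $B\subset\D$ and every $1\leq p<\infty$,
\begin{equation}\label{eq:f}
\|f/f_B\|_{p,B}+\|f_B/f\|_{p,B}\leq C_p.
\end{equation}
\end{cl}

\begin{proof}
Let $n=\Lambda^{1/2}\nu$. We have $f_\zb=\nu\cdot Y_\zb=\langle n,\Psi_z\rangle$, $\Delta\Psi=-\beta fn$ and $\beta f^2=4|\Psi_z|^2$. Hence
$$\psi_\zb=2\langle n,\Psi_z\rangle\Psi_z-2|\Psi_z|^2n.$$
This vector is orthogonal to $\Psi_z$, and its squared norm is at most $4|\Psi_z|^4|n|^2=\frac q4|\psi|^2$.

Next, let $u=\ln f$. The scalar product of the equation $-\Delta Y=\beta\Lambda Y$ with $\nu/f$ is
$$q+|\nabla u|^2=|\nabla\nu|^2-\Delta u.$$
We multiply by $\eta^2$, where $\eta\in\mathcal C_c^\infty(\D_2)$ equals $1$ on $\D$, and integrate by parts. This gives
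$$\int\eta^2\left(q+\tfrac12|\nabla u|^2\right)\leq\int\eta^2|\nabla\nu|^2+2\int|\nabla\eta|^2,$$
and \eqref{eq:qG} follows. Finally, \eqref{eq:f} is a consequence of $\int_B|\nabla u|^2\leq C$ and of Trudinger's inequality for $u-\fint_Bu$.
\end{proof}

\begin{cl}\label{cl:sup}
For every disc $B\subset\D$, we have $\sup_{\frac12B}|\psi|\leq C\|\psi\|_{1,B}$.
\end{cl}

\begin{proof}
By Claim \ref{cl:basic} and Proposition \ref{prop:large}, it is enough to prove \eqref{eq:RH} with a constant depending only on $E$. We rescale the disc in \eqref{eq:RH} to $\D$, which preserves \eqref{eq:qG}, \eqref{eq:f} and the bound on the energy of $\nu$. We normalize $f_\D=1$ and set $A=\|\psi\|_{\frac52,\D}$. By \eqref{eq:f}, multiplication by a fixed power of $f$ is bounded from $L^p$ to $L^{\tilde p}$ whenever $1\leq\tilde p<p$, and we use this freely. In particular, by \eqref{eq:powers},
$$\int_\D|\nabla\Psi|^2+\int_\D|\Delta\Phi|\leq CA^2.$$

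The gradient of $\Phi$ is not controlled by $A$, so we subtract the harmonic extension $H$ of $\Phi_{|\partial\D}$. We set
$$\alpha=\Phi_z-H_z,\qquad k=Y_\zb\cdot H_z=\Psi_\zb\cdot\Lambda^{\frac12}H_z.$$
Green's formula gives $\|\alpha\|_{L^p(\D)}\leq C_pA^2$ for $p<2$. The map $\Lambda^{1/2}H$ is the harmonic extension of $\Psi_{|\partial\D}$, so its energy is at most $CA^2$ and $|\Lambda^{1/2}H_z|\leq CA$ on $\D_{7/8}$. Thus
$$\|k\|_{L^2(\D_{7/8})}\leq CA^2.$$

We first estimate the normal part $s=\nu\cdot\alpha$. Since $Y\cdot\Phi_z=0$, we have $fs=-Y\cdot H_z$, and so
$$(fs)_\zb=-k.$$
As $\|fs\|_{L^1(\D)}\leq CA^2$, Cauchy's formula with a cut-off function bounds $fs$, and then $s$, by $C_pA^2$ in $L^p(\D_{3/4})$ for every $p<\infty$.

We now estimate the tangential part $\Pi\alpha=\alpha-s\nu$. Since $\alpha_\zb=\frac14\Delta\Phi$ is parallel to $\nu$, Proposition \ref{prop:R} gives
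$$(\mathcal R\,\Pi\alpha)_\zb=-s\,\mathcal R\nu_\zb.$$
The right-hand side is bounded by $C_pA^2$ in $L^p(\D_{3/4})$ for every $p<2$, and $\|\mathcal R\,\Pi\alpha\|_{L^1(\D)}\leq CA^2$. We use Cauchy's formula again, and then the lower bound on $\mathcal R$. Together with the bound on $s$, this yields
$$\|\alpha\|_{L^p(\D_{1/2})}\leq C_pA^2\quad\text{for every }p<\infty.$$

Finally,
$$|\psi|^2=4f^2\,Y_\zb\cdot\Phi_z=4f^2(k+Y_\zb\cdot\alpha)\leq4f^2|k|+2f^3G|\alpha|.$$
By H\"older's inequality and \eqref{eq:qG}, the right-hand side is bounded by $CA^2$ in $L^{3/2}(\D_{1/2})$. This is \eqref{eq:RH}.
\end{proof}

\subsection{Negative powers of \texorpdfstring{$|\Lambda\Phi|$}{the normal}}

To use \eqref{eq:powers} we need pointwise information on $1/f$, which \eqref{eq:f} does not provide. The next claim says that $f$ can be small only at points where $\psi$ is much smaller.

\begin{cl}\label{cl:weight}
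For every disc $B=\D_{r_0}(z_0)\subset\D$,
$$\frac{|\psi(z_0)|}{f(z_0)^4}\leq\frac C{f_B^4}\,\sup_B|\psi|.$$
\end{cl}

\begin{proof}
We translate so that $z_0=0$, and we may assume that $\psi(0)\neq0$. For $0<r\leq r_0$ we set
$$Q(r)=\fint_{\D_r}f^2,\qquad S(r)=\sup_{\D_r}|\psi|,\qquad d(r)=\ln\frac{S(r)}{S(r/4)}\geq0,\qquad\delta(r)=r\|G\|_{\frac32,\D_r}.$$
By \eqref{eq:f} and Jensen's inequality, $f_{\D_r}^2\leq Q(r)\leq Cf_{\D_r}^2$.

\medskip

\noindent\textbf{Step 1:} We prove that
\begin{equation}\label{eq:Q}
\frac{rQ'}Q\leq C\delta^2+\frac d4.
\end{equation}

In this step, means and norms are taken on $\D_r$ unless otherwise stated. Let $\dot Y=x\partial_xY+y\partial_yY$ and $Y_0=\fint Y$. The Sobolev--Poincar\'e and H\"older inequalities give
\begin{equation}\label{eq:SP}
\|Y-Y_0\|_4+\|\dot Y\|_{\frac43}\leq Cr\|\nabla Y\|_{\frac43}\leq C\delta\|f\|_{12}\leq C\delta\sqrt Q.
\end{equation}
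Since $rQ'=2\fint Y\cdot\dot Y$ and $\|Y\|_4\leq C\sqrt Q$, we get $rQ'/Q\leq C\delta\leq C^2\delta^2+\frac14$. This proves \eqref{eq:Q} when $d(r)\geq1$.

Assume now that $d(r)\leq1$. Let $e\in\R^m$ be the mean of $Y$ on $\D_r$ for the nonzero measure $(r^2-|z|^2)\beta\,dx\,dy$. An integration by parts and the equation $-\Delta Y=\beta\Lambda Y$ give
$$2\int_{\D_r}\dot Y=\int_{\D_r}(r^2-|z|^2)\Delta Y=-\left(\int_{\D_r}(r^2-|z|^2)\beta\right)\Lambda e.$$
Since $\Lambda$ is positive, $e\cdot\fint\dot Y\leq0$. Therefore
\begin{equation}\label{eq:sign}
rQ'\leq2\fint(Y-e)\cdot\dot Y.
\end{equation}
By \eqref{eq:powers} and \eqref{eq:f}, $\|\beta\|_{\frac43}\leq CS(r)^2Q^{-2}$. On the other hand, $d\leq1$, Claim \ref{cl:sup} and $|\psi|=\beta^{1/2}f^2$ give
$$S(r)^2\leq CS(r/4)^2\leq C\|\psi\|^2_{1,\D_{r/2}}\leq CQ^2\|\beta\|_{1,\D_{r/2}}.$$
It follows that
$$|e-Y_0|\leq C\,\frac{\|\beta\|_{\frac43}}{\|\beta\|_{1,\D_{r/2}}}\,\|Y-Y_0\|_4\leq C\|Y-Y_0\|_4.$$
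With \eqref{eq:SP} and \eqref{eq:sign}, we obtain $rQ'\leq C\delta^2Q$, and \eqref{eq:Q} is proved.

\medskip

\noindent\textbf{Step 2:} We integrate \eqref{eq:Q} against $dr/r$.

\medskip

By H\"older's inequality, $\int_{\D_r}G^{3/2}\leq(\int_{\D_r}G^2|z|^{1/3})^{3/4}(2\pi r)^{1/4}$. Hence $\delta(r)^2\leq Cr^{-1/3}\int_{\D_r}G^2|z|^{1/3}$, and Fubini's theorem gives
$$\int_0^{r_0}\delta^2\frac{dr}r\leq C\int_BG^2\leq C.$$
The integral of $d$ telescopes:
$$\int_0^{r_0}d(r)\frac{dr}r=\int_{r_0/4}^{r_0}\ln\frac{S(r)}{|\psi(0)|}\,\frac{dr}r\leq\ln4\cdot\ln\frac{S(r_0)}{|\psi(0)|}.$$
Since $\ln4<2$ and $Q(r)\to f(0)^2$ as $r\to0$, we obtain
$$\ln\frac{Q(r_0)}{f(0)^2}\leq C+\frac12\ln\frac{S(r_0)}{|\psi(0)|}.$$
The claim follows because $Q(r_0)\geq f_B^2$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}\label{sec:proof}

Only \eqref{eq:main2} and \eqref{eq:main3} remain. We normalize $f_\D=1$ and set $A=\|\psi\|_{1,\D}$. By Claim \ref{cl:sup}, $|\psi|\leq CA$ on $\D_{1/2}$. For $z_0\in\D_{1/4}$ and $B=\D_{1/4}(z_0)$, \eqref{eq:f} and Jensen's inequality give $f_B\geq1/C$. Claim \ref{cl:weight} then gives $|\psi|f^{-4}\leq CA$ on $\D_{1/4}$. Hence
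\begin{equation}\label{eq:allpowers}
|\psi|f^{-s}\leq CA\quad\text{on }\D_{1/4},\text{ for all }0\leq s\leq4.
\end{equation}
By the interior $L^2$ estimate for $\partial_\zb$ and Claim \ref{cl:basic},
$$\|\nabla\psi\|_{L^2(\D_{1/4})}\leq C\left(\|\psi_\zb\|_{L^2(\D_{1/2})}+\|\psi\|_{L^2(\D_{1/2})}\right)\leq CA.$$

For $s\in\{3,4\}$, let $h_s=|\psi|^2f^{-s}$, so that $\Delta\Phi=-h_3\nu$ and $\beta=h_4$. On $\D_{1/4}$, \eqref{eq:allpowers} gives $h_s\leq CA^2$ and
$$|\nabla h_s|\leq2|\psi|f^{-s}|\nabla\psi|+s\,h_sG\leq CA|\nabla\psi|+CA^2G.$$
Moreover $A^2\leq\fint_\D h_s\,\fint_\D f^s\leq C\int_\D h_s$. Therefore
$$\|h_s\|_{L^\infty(\D_{1/4})}+\|\nabla h_s\|_{L^2(\D_{1/4})}\leq C\int_\D h_s.$$
For $s=3$ this implies \eqref{eq:main2}, by \eqref{eq:CS} and $|\nabla\Delta\Phi|\leq|\nabla h_3|+h_3|\nabla\nu|$. For $s=4$ it implies \eqref{eq:main3}, because $(\min_i\lambda_i)\int_\D\beta\leq\int_\D q\leq C$ by \eqref{eq:qG}. \qed

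\subsection{Remark: optimality of the threshold and of the number of derivatives}\label{sec:optimal}

For $R>0$, consider the harmonic map into the round sphere
$$\Phi(z)=\frac{(2Rz,\ 1-R^2|z|^2)}{1+R^2|z|^2}\in\mathbb S^2\subset\C\times\R.$$
Here $\nu=\Phi$ and
$$\int_\D|\nabla\nu|^2=\int_\D|\nabla\Phi|^2=\int_\D\beta=\frac{8\pi R^2}{1+R^2}<8\pi,\qquad|\nabla\Phi(0)|^2=|\Delta\Phi(0)|=\beta(0)=8R^2.$$
Letting $R\to\infty$, we see that none of \eqref{eq:main1}, \eqref{eq:main2}, \eqref{eq:main3} holds with a finite constant when $E=8\pi$.

Now fix $\eps>0$. For $j\geq1$, let $\beta_j=\eps^{-2}+\eps^2j^{-4}$ and
$$\Phi_j(x,y)=\left(\eps^{-2}e^{i\eps x},\ \eps j^{-3}e^{ijx}\right)\in\C^2=\R^4,\qquad\Lambda_j=\beta_j^{-1}\operatorname{diag}(\eps^2,\eps^2,j^2,j^2).$$
Then $|\Phi_j|_{\Lambda_j}=1$ and $-\Delta\Phi_j=\beta_j\Lambda_j\Phi_j=(e^{i\eps x},\eps j^{-1}e^{ijx})$. These eigenmaps satisfy $\int_\D|\nabla\nu_j|^2\leq2\pi\eps^2$, and they are bounded in $\mathcal C^1(\overline\D)$ independently of $j$. The second component of $\partial_x^3\Phi_j$ is $-i\eps e^{ijx}$, which has no convergent subsequence in $L^1$ on any disc. So $(\Phi_j)$ is unbounded in $W^{s,p}_{loc}$ for all $s>3$ and $p\geq1$.

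\end{document}
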